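\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rH}{\mathrm H}
\newcommand{\bP}{\mathbb P}
\newcommand{\calM}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\calV}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}

\begin{document}

\title{Hyperbolic ordinariness of curves in characteristic five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pointed stable curve in odd characteristic is called hyperbolically ordinary if it carries a nilpotent ordinary indigenous bundle. Mochizuki constructed canonical liftings of such curves and showed that they form a dense open subset of the moduli space. He asked whether every curve is hyperbolically ordinary.

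We give a partial answer in characteristic $5$ by proving the following results.
\begin{itemize}
\item Every pointed stable curve of type $(g,r)$ with $3g-3+r\le3$ is hyperbolically ordinary. This includes all curves of genus $2$.
\item For every type $(g,r)$, the curves which are not hyperbolically ordinary form a locus of codimension at least $4$.
\item Every nilpotent ordinary indigenous bundle on a smooth curve is the midpoint of two conjugate dormant projective connections on an \'etale double cover.
\end{itemize}
\end{abstract}

\keywords{$p$-adic Teichm\"uller theory; indigenous bundles; hyperbolically ordinary curves; dormant opers}
\subjclass[2020]{14H10, 14G17, 14H60}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of odd characteristic $p$. For $2g-2+r>0$, let $\Mbar_{g,r}$ be the stack of $r$-pointed stable curves of genus $g$ over $k$. An indigenous bundle on such a curve is the algebraic counterpart of a projective structure on a Riemann surface. It is called \emph{nilpotent} if its $p$-curvature is nilpotent. The following theorem underlies $p$-adic Teichm\"uller theory.

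\begin{theorem}[Mochizuki {\cite[Chapter II, \S\S2--3]{Moc96}}]\label{thm:mochizuki}
The stack $\overline{\mathcal N}_{g,r}$ of pointed stable curves with a nilpotent indigenous bundle is finite and flat of degree $p^{3g-3+r}$ over $\Mbar_{g,r}$. Its \'etale locus is nonempty.
\end{theorem}

The points of the \'etale locus are the nilpotent \emph{ordinary} indigenous bundles. Each of them determines a canonical lifting of the underlying curve to $W(k)$ \cite[Chapter III]{Moc96}. A curve which carries such a bundle is called \emph{hyperbolically ordinary}. Denote by
\[
\calZ_{g,r}\subset\Mbar_{g,r}
\]
the locus of the remaining curves. By Theorem \ref{thm:mochizuki}, it is closed of codimension at least $1$. Its analogue for abelian varieties, the non-ordinary locus, is a divisor. The following is one of the basic open problems of the theory \cite[Introduction, \S2.1]{Moc99}.

\begin{question}\label{q:main}
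Is every pointed stable curve hyperbolically ordinary? That is, is $\calZ_{g,r}$ empty?
\end{question}

The answer is positive for totally degenerate curves \cite{Moc96}. Hoshi \cite{Hos19a} established it for smooth curves when $(g,r,p)$ is one of $(0,4,3)$, $(1,1,3)$, $(1,1,5)$, $(1,1,7)$, $(2,0,3)$. He also treated hyperelliptic curves of genus at most $5$ in characteristic $3$ \cite{Hos19b}. The results in genus at least $2$ rest on his description of nilpotent admissible indigenous bundles by eigenforms of the Cartier operator on \'etale double covers \cite{Hos15}, which is special to $p=3$. We study Question \ref{q:main} for $p=5$.

\subsection{Main results}

\begin{theorem}[Theorems \ref{thm:small} and \ref{thm:codim}]\label{thm:intro-main}
Assume that $p=5$.
\begin{enumerate}
\item If $3g-3+r\le3$, then every pointed stable curve of type $(g,r)$ is hyperbolically ordinary.
\item For every $(g,r)$, each irreducible component of $\calZ_{g,r}$ has codimension at least $4$ in $\Mbar_{g,r}$.
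\end{enumerate}
\end{theorem}

In particular, Question \ref{q:main} has a positive answer in characteristic $5$ for the types $(0,5)$, $(0,6)$, $(1,2)$, $(1,3)$ and $(2,0)$.

\begin{remark}
We do not settle Question \ref{q:main} in general. Our argument does not show that $\calZ_{g,r}$ is empty when $3g-3+r\ge4$, and it gives nothing for $p\ge7$.
\end{remark}

The proof is based on a comparison with \emph{dormant} projective connections, that is, those whose $p$-curvature vanishes. We allow them to have double poles of a fixed type along a finite \emph{polar set}. We call a dormant connection \emph{rigid} if it has no nontrivial dormant first order deformation with the same polar set (Definition \ref{def:dormant}). Projective connections form an affine space under quadratic differentials, so two of them have a midpoint.

\begin{theorem}[ = Theorem \ref{thm:midpoint}]\label{thm:intro-midpoint}
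Let $(X,D)$ be a smooth hyperbolic curve in characteristic $5$. The nilpotent ordinary indigenous bundles on $(X,D)$ are exactly the midpoints $\frac12(S+\iota^*S)$, where
\begin{enumerate}
\item $Y\to X$ is an \'etale double cover, possibly split, with involution $\iota$;
\item $S$ is a rigid dormant connection on $Y$ whose polar set maps bijectively onto $D$;
\item the quadratic differential $S-\iota^*S$ has only simple zeros.
\end{enumerate}
\end{theorem}

For the split cover, this amounts to dividing the marked points into two groups and finding a dormant connection for each group. Both problems are smaller than the original one, and we are free to choose the partition.

\begin{example}
Let $E$ be an elliptic curve in characteristic $5$, marked at two distinct points $O$ and $Q$. In the frame of the invariant differential, the operator
\[
\partial^2-\wp(\cdot)-\wp(\cdot-Q)
\]
defines a nilpotent ordinary indigenous bundle. This holds for every $Q$, and also when $E$ is supersingular.
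\end{example}

\begin{remark}
It is well known that the square Hasse invariant of a nilpotent admissible indigenous bundle is, on an \'etale double cover, the square of a solution $u$ of the associated differential equation; see \cite{Moc96}, Bouw--Wewers \cite{BW06} and Hoshi \cite{Hos19a}. In characteristic $5$, this solution is a quadratic differential, so it can be added to the connection. Theorem \ref{thm:intro-midpoint} comes from the fact that the sum is dormant when $u$ is suitably normalized.
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:midpoint} contains the computation of the $p$-curvature and the proof of Theorem \ref{thm:intro-midpoint}. In Section \ref{sec:small}, we construct nilpotent ordinary indigenous bundles on all smooth curves with $3g-3+r\le3$, and on curves of genus $2$ marked at a Weierstrass point. In Section \ref{sec:codim}, we deduce Theorem \ref{thm:intro-main} by degeneration.

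\section*{Notations and Conventions}

From now on $p=5$, and all numerical coefficients are read modulo $5$. A smooth hyperbolic curve $(X,D)$ of type $(g,r)$ is a smooth projective connected curve $X$ of genus $g$ with a set $D$ of $r$ marked points, where $2g-2+r>0$. We write $\Omega^n$ for the $n$-th tensor power of the canonical bundle.

A \emph{frame} is a nonzero rational $1$-form $\omega$. Once a frame is chosen, we write $v'=\partial v=dv/\omega$ and identify the differential $v\omega^n$ with the function $v$. We have $\partial^5=\gamma\partial$ for a function $\gamma$ with $\gamma'=0$, and $\gamma=0$ when $\omega$ is exact. In local expansions, $t$ is a local parameter and the frame is $dt$, unless another frame is specified.

\section{Nilpotent Indigenous Bundles and Dormant Connections}\label{sec:midpoint}

In this section, we express indigenous bundles as differential operators and compute their $p$-curvature. We then show that both the nilpotence equation and its linearization split into two dormancy equations.

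\subsection{Recollection of indigenous bundles}

A projective connection is a second order operator from densities of weight $-\frac12$ to densities of weight $\frac32$. In characteristic $5$ these weights are $2$ and $4$. Thus a (rational) \emph{projective connection} is an operator $L$ from rational sections of $\Omega^2$ to rational sections of $\Omega^4$ of the form
\[
Lv=v''-Tv.
\]
This form does not depend on the frame, since $(\lambda^2v)''$ and $\lambda^4(\lambda^{-1}\partial)^2v$ differ by $(\lambda^2)''v$. We denote the connection by $T$. For a rational quadratic differential $u$, the connection $T+u$ has operator $L-u$.

An \emph{indigenous bundle} on $(X,D)$ is the same as a projective connection which is regular outside $D$ and satisfies
\[
T=-\tfrac14t^{-2}+O(t^{-1})=t^{-2}+O(t^{-1})
\]
along $D$. These form a torsor under $\rH^0(X,\Omega^2(D))$; see \cite[Chapter I]{Moc96}.

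The operator $L$ defines a connection on the bundle of $1$-jets of $\Omega^2$. Let $\calV(T)$ be the determinant of its $p$-curvature, so that $T$ is nilpotent if and only if $\calV(T)=0$. We use the following facts.

\begin{theorem}[{\cite[Chapter II, \S\S2--3]{Moc96}}]\label{thm:facts}
\mbox{}
\begin{enumerate}
\item A nilpotent indigenous bundle $T$ is ordinary if and only if the tangent space
\[
\mathcal K(T)=\{\phi\in\rH^0(X,\Omega^2(D)):\calV(T+\epsilon\phi)=0\text{ over }k[\epsilon]/(\epsilon^2)\}
\]
is zero.
\item A nilpotent ordinary indigenous bundle is admissible, that is, its $p$-curvature vanishes nowhere.
\item A pointed stable curve obtained from hyperbolically ordinary pointed stable curves by gluing pairs of marked points is hyperbolically ordinary.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:pcurv}
Put $h=h(T)=3T''+T^2-\gamma$. In the coordinates $(v,v')$ on the jet bundle, the $p$-curvature of $T$ at $\partial$ is
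\[
-\begin{pmatrix}2h'&h\\2h''+Th&3h'\end{pmatrix}.
\]
In particular, $h(T)$ is a rational section of $\Omega^4$, and $\calV(T)=h'^2-2hh''-Th^2$.
\end{lemma}

\begin{proof}
The $p$-curvature is the negative of the matrix expressing $(\partial^5-\gamma\partial)(v,v')$ in terms of $(v,v')$ modulo the equation $v''=Tv$. We have
\[
v'''=T'v+Tv',\qquad v^{(4)}=(T''+T^2)v+2T'v',\qquad v^{(5)}=(T'''+4TT')v+(3T''+T^2)v'.
\]
Thus $v^{(5)}-\gamma v'=2h'v+hv'$, and one more differentiation gives the second row. The upper right entry is the map from the subbundle $\Omega^3$ of the jet bundle to $\Omega^2\otimes\Omega^5$ induced by the $p$-curvature. So it is a section of $\Omega^4$.
\end{proof}

For a rational quadratic differential $u$, direct substitution gives
\begin{gather}
h(T+u)=h(T)+3Lu+u^2,\label{eq:shift}\\
\calV(T)=u^3Lu\quad\text{if }h(T)=-u^2.\label{eq:det}
\end{gather}
Both identities also hold over $k[\epsilon]/(\epsilon^2)$.

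\begin{definition}\label{def:dormant}
A \emph{dormant connection with polar set $\Sigma$} is a projective connection $S$ with $h(S)=0$ which is regular outside the finite set $\Sigma$ and satisfies $S=2t^{-2}+O(t^{-1})$ along $\Sigma$. It is \emph{rigid} if the equation $\psi''=S\psi$ has no nonzero solution in $\rH^0(\Omega^2(\Sigma))$.
\end{definition}

\begin{lemma}\label{lem:orders}
Suppose that $T$ is regular at a point. Then a nonzero solution of $Lu=0$ has order congruent to $0$ or $1$ modulo $5$ at this point. If $v$ has at most a simple pole there and $Lv$ is regular, then $v$ is regular.
\end{lemma}

\begin{proof}
If $v=t^m+\cdots$, then the coefficient of $t^{m-2}$ in $Lv$ is $m(m-1)$.
\end{proof}

\subsection{The midpoint correspondence}

Let $(X,D)$ be a smooth hyperbolic curve. For an \'etale double cover $\pi:Y\to X$ with involution $\iota$, we use the same letter for an object on $X$ and its pull-back to $Y$.

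\begin{lemma}\label{lem:tangent}
Let $T$ be an indigenous bundle. Let $u$ be an $\iota$-anti-invariant quadratic differential on $Y$ with only simple zeros such that $Lu=0$ and $h(T)=-u^2$. Then $T$ is nilpotent. A section $\phi\in\rH^0(X,\Omega^2(D))$ lies in $\mathcal K(T)$ if and only if there is an anti-invariant $v\in\rH^0(Y,\Omega^2(\pi^{-1}D))$ with
\begin{equation}\label{eq:linear}
L\phi=uv,\qquad Lv=u\phi.
\end{equation}
In that case, for any frame $dx$, the $1$-form $u^2\phi\,dx$ is exact.
\end{lemma}

\begin{proof}
Nilpotence follows from \eqref{eq:det}. Put $v=L\phi/u$. By \eqref{eq:shift}, we have $h(T+\epsilon\phi)=-(u+\epsilon v)^2$. Hence \eqref{eq:det} gives
\[
\calV(T+\epsilon\phi)=\epsilon u^3(Lv-u\phi).
\]
So $\phi\in\mathcal K(T)$ if and only if $Lv=u\phi$. It remains to bound the poles of $v$ when this holds.

Along $D$ we have $h(T)=-t^{-4}+\cdots$, so $u$ has a double pole. Since $L\phi$ has a pole of order at most $3$, the pole of $v$ is at most simple. At a zero of $u$, the pole of $v$ is at most simple and $Lv=u\phi$ is regular. So $v$ is regular there by Lemma \ref{lem:orders}.

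Finally, $u^2\phi=uLv-vLu=(uv'-u'v)'$.
\end{proof}

\begin{theorem}\label{thm:midpoint}
The nilpotent ordinary indigenous bundles on $(X,D)$ are exactly the connections $T=\frac12(S+\iota^*S)$, where $S$ is a rigid dormant connection on an \'etale double cover $Y$ of $X$, its polar set $\Sigma$ maps bijectively onto $D$, and $u=\frac12(S-\iota^*S)$ has only simple zeros.
\end{theorem}

\begin{proof}
Suppose that $S$ satisfies these conditions, except possibly rigidity. Then $T$ descends to an indigenous bundle on $(X,D)$. The invariant and anti-invariant parts of the equation $h(T+u)=0$ are $h(T)=-u^2$ and $Lu=0$. So Lemma \ref{lem:tangent} applies. Likewise, the two equations \eqref{eq:linear} are the invariant and anti-invariant parts of
\[
(L-u)(\phi+v)=0.
\]
Note that $\phi=0$ forces $v=0$. Therefore $\mathcal K(T)$ is isomorphic to the space of solutions of $\psi''=S\psi$ in $\rH^0(Y,\Omega^2(\pi^{-1}D))$. By Lemma \ref{lem:orders}, such a solution has no pole outside $\Sigma$. Hence $T$ is ordinary if and only if $S$ is rigid.

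Conversely, let $T$ be nilpotent and ordinary. By Theorem \ref{thm:facts}(2) and Lemma \ref{lem:pcurv}, the zeros of $h=h(T)$ have order at most $2$. The equation $\calV(T)=0$ excludes simple zeros, and $h=-t^{-4}+\cdots$ along $D$. So $u=\sqrt{-h}$ is defined on an \'etale double cover and has only simple zeros. By \eqref{eq:det} we have $Lu=0$, and then $S=T+u$ satisfies $h(S)=0$ by \eqref{eq:shift}.

At the two points above a marked point, we have $u=\pm t^{-2}+\cdots$. So $S=2t^{-2}+\cdots$ at one of them and $S=ct^{-1}+O(1)$ at the other. At the second point $h(S)=ct^{-3}+\cdots$, so $c=0$. Thus $S$ is dormant with the required polar set. It is rigid by the first part of the proof.
\end{proof}

\begin{remark}\label{rmk:split}
For the split cover, $S$ is a pair of dormant connections $S_+,S_-$ on $X$ whose polar sets partition $D$. If $D\neq\emptyset$, then $u=\frac12(S_+-S_-)$ has $2(2g-2+r)$ zeros, all outside $D$. By Lemma \ref{lem:orders}, a multiple zero has order at least $5$.
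\end{remark}

For curves of genus $2$, it will be easier to start from $u$. The next lemma is a form of the known reconstruction of an indigenous bundle from its Hasse invariant \cite{BW06,Hos19a}.

\begin{lemma}\label{lem:from-u}
Let $u_0$ be an anti-invariant quadratic differential on $Y$ with double poles along $\pi^{-1}D$, no other poles, and only simple zeros. Assume that $T=u_0''/u_0$ is regular at these zeros. If $D=\emptyset$, assume also that $u_0^{-2}dx$ is not exact for some frame $dx$. Then $T$ is an indigenous bundle, and a constant multiple $u$ of $u_0$ satisfies the hypotheses of Lemma \ref{lem:tangent}.
\end{lemma}

\begin{proof}
The connection $T$ is the unique one with $Lu_0=0$, so it descends to $X$. Along $D$ we have $T=6t^{-2}+\cdots=t^{-2}+\cdots$. In the frame $dx$,
\[
0=u_0^{(5)}=2h'u_0+hu_0',
\]
which says that $(h/u_0^2)'=0$. The function $h/u_0^2$ is therefore a fifth power. Its poles have order at most $2$, so it is a constant $c$. We must show that $c\ne0$.

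If $D\neq\emptyset$, then $h$ has a pole and so $c\neq0$. In general, if $c=0$, then the $p$-curvature vanishes. By Cartier descent there is then a rational solution $v$ whose Wronskian with $u_0$ is a nonzero fifth power, and we may scale $v$ so that the Wronskian is $1$. This gives $u_0^{-2}dx=d(v/u_0)$, contrary to the assumption.
\end{proof}

\section{Curves of Small Type Are Hyperbolically Ordinary}\label{sec:small}

This section is devoted to the following result.

\begin{theorem}\label{thm:small}
Every smooth hyperbolic curve with $3g-3+r\le3$ is hyperbolically ordinary. So is every smooth curve of genus $2$ marked at one Weierstrass point.
\end{theorem}

It is the combination of Propositions \ref{prop:genus0}, \ref{prop:genus1}, \ref{prop:genus2} and \ref{prop:weierstrass}. Throughout, we write
\[
\sigma(x)=x^4-s_1x^3+s_2x^2-s_3x+s_4
\]
for a quartic with four distinct nonzero roots.

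\subsection{Curves of genus zero}

We use the frame $dx$ on $\bP^1$. A set $\Sigma$ with $0$, $2$ or $3$ elements is the polar set of a rigid dormant connection $S_\Sigma$. Explicitly, $S_\emptyset=0$, $S_{\{0,\infty\}}=2/x^2$, and for three points $S_\Sigma=2H/F^2$, where
\begin{align}
F&=x(x-a),& H&=x^2-ax+a^2,\label{eq:triple1}\\
F&=x^3-e_1x^2+e_2x-e_3,& H&=(e_1^2+2e_2)x^2-(e_3+e_1e_2)x+(e_2^2+2e_1e_3).\label{eq:triple2}
\end{align}
Formula \eqref{eq:triple1} is for $\Sigma=\{0,a,\infty\}$, and \eqref{eq:triple2} is for $\Sigma=\{F=0\}$. In both cases $H=F'^2-\frac32FF''$, so the poles have the right form.

To check dormancy, note that $S=2t^{-2}+ct^{-1}+\cdots$ implies
\[
h(S)=40t^{-4}+10ct^{-3}+O(t^{-2})=O(t^{-2}).
\]
Hence $h(S_\Sigma)\in\rH^0(\Omega^4(2\Sigma))=0$. Rigidity holds because $\rH^0(\Omega^2(\Sigma))=0$.

\begin{proposition}\label{prop:genus0}
Every smooth curve of type $(0,r)$ with $3\le r\le6$ is hyperbolically ordinary.
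\end{proposition}

\begin{proof}
By Theorem \ref{thm:midpoint}, it suffices to partition $D$ into sets $\Sigma_\pm$ with $0$, $2$ or $3$ elements so that $u=\frac12(S_{\Sigma_+}-S_{\Sigma_-})$ has only simple zeros. For $r\le4$, any such partition works by Remark \ref{rmk:split}.

\smallskip
\emph{The case $r=5$.} Take $\Sigma_+=\{F=0\}$ as in \eqref{eq:triple2} and $\Sigma_-=\{0,\infty\}$. The zeros of $u$ are the roots of the sextic $x^2H-F^2$, whose coefficient of $x^3$ is $e_3+e_1e_2$. If there is a multiple root, then this sextic is divisible by some $x^5-c$. In that case the coefficient vanishes, that is, $e_1e_2/e_3=-1$.

Now write $D=\{\infty,a_1,\dots,a_4\}$. For the partition with $\Sigma_-=\{a_i,\infty\}$, we have
\[
\frac{e_1e_2}{e_3}=\sum_{j,l\ne i}\frac{a_j-a_i}{a_l-a_i}.
\]
Sum over $i$. The terms with $j=l$ contribute $12$. The others form $12$ pairs
\[
\frac{a_j-a_i}{a_l-a_i}+\frac{a_j-a_l}{a_i-a_l}=1.
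\]
The total is $24\neq-4$, so one of the four partitions works.

\smallskip
\emph{The case $r=6$.} Write $D=\{0,\infty\}\cup\{\sigma=0\}$. For a root $a$ of $\sigma$, let $\Sigma_+=\{0,a,\infty\}$. Let $F_+,H_+$ be given by \eqref{eq:triple1}, and let $F_-,H_-$ be given by \eqref{eq:triple2} with
\[
e_1=s_1-a,\qquad e_2=s_2-ae_1,\qquad e_3=s_3-ae_2.
\]
The zeros of $u$ are the roots of the monic octic $H_+F_-^2-H_-F_+^2=\sum n_ix^i$. We have
\begin{gather*}
n_7=-a-2e_1,\qquad n_2=e_3^2+2ae_2e_3,\\
n_3=-2e_2e_3+a(e_2^2+2e_1e_3)-a^2(e_3+e_1e_2).
\end{gather*}
If there is a multiple root, then the octic is the product of some $x^5-c$ and a cubic. This forces the vanishing of
\[
n_2-n_3n_7=(e_3-a^3)(e_3+e_1e_2)+a^2e_2(e_2+3e_1^2)+ae_1(2e_2^2+4e_1e_3).
\]
Substituting for the $e_i$ and reducing modulo $\sigma(a)$, we find
\begin{align*}
n_2-n_3n_7={}&(s_1s_2+2s_3)a^3+(-s_1^2s_2+2s_1s_3+3s_4)a^2\\
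&+(s_1^2s_3+s_1s_2^2+3s_2s_3-s_1s_4)a+(s_1s_2s_3+s_3^2+2s_1^2s_4-s_2s_4).
\end{align*}

Suppose that every partition of $D$ into two triples fails. Then this cubic in $a$ has four distinct roots, so its coefficients vanish. The first two give $s_3=2s_1s_2$ and $s_4=-s_1^2s_2$, whence $s_1s_2\ne0$. The third becomes $2s_1s_2(s_2-s_1^2)$. Hence
\begin{equation}\label{eq:bad-six}
(s_1,s_2,s_3,s_4)=(c,c^2,2c^3,-c^4)\quad\text{for some }c\ne0.
\end{equation}

This determines $D$ up to scaling, and it holds whichever of the five finite marked points is placed at $0$. So the affine transformations preserving these five points act transitively on them. One of these transformations has order $5$, and is therefore a translation. Thus the five points form a subgroup $\mathbb F_5\cdot\lambda$ of $k$. Then $s_1=0$, contradicting \eqref{eq:bad-six}.
\end{proof}

\subsection{Curves of genus one}

Let $E$ be the elliptic curve $y^2=x^3+Ax+B$ with origin $O$. We use the frame $dx/2y$. Then $x'=2y$, $x''=6x^2+2A$ and $x^{(5)}=2Ax'$, so $\gamma=2A$. It follows that
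\[
h(2x)=6(6x^2+2A)+4x^2-2A=0.
\]
Hence $S_Q=2x(\cdot-Q)$ is dormant with polar set $\{Q\}$. It is rigid, since $\rH^0(\mathcal O(Q))$ consists of the constants.

For two poles, let $P=(\xi,\eta)\ne O$ and put $z=(y+\eta)/(x-\xi)$. This function has simple poles at $O$ and $P$ and no others. The addition formulas give
\begin{equation}\label{eq:addition}
z^2=\xi+x+x(\cdot-P),\qquad z'^2=q(z):=z^4-6\xi z^2-8\eta z-3\xi^2-4A.
\end{equation}

\begin{lemma}\label{lem:two-poles}
Let $\lambda$ be a simple root of $C_P(\lambda)=\lambda^3-3\xi\lambda-2\eta$.
\begin{enumerate}
\item The connection $S_\lambda=2(z-\lambda)^2+\xi-\lambda^2$ is dormant and rigid, with polar set $\{O,P\}$.
\item Let $Q\ne O,P$. If $S_\lambda-S_Q$ has a multiple zero, then $\lambda z(Q)=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $w=z-\lambda$. Since $dq/dz=4C_P$, we have $w'^2=w^4+c_3w^3+c_2w^2+c_0$ with $c_2=\lambda^2-\xi\neq0$. Then $S_\lambda=2w^2-c_2$ and $S_\lambda''=2w^4+3c_2w^2+4c_0$. Therefore
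\[
3S_\lambda''+S_\lambda^2=12c_0+c_2^2.
\]
The right side is the quadratic invariant of the quartic $q$, which is unchanged by translation. So it equals $12(-3\xi^2-4A)+36\xi^2=2A=\gamma$. This proves dormancy.

For $\psi=\alpha+\beta w$, we compute
\[
\psi''-S_\lambda\psi=(\tfrac32c_3\beta-2\alpha)w^2+2c_2\beta w+c_2\alpha.
\]
This vanishes only for $\psi=0$, which proves rigidity.

(2) Put $u=\frac12(S_\lambda-S_Q)=w^2-\frac12c_2-x(\cdot-Q)$ and $\rho=w(Q)$. Expanding $u$ at $O$ and at $P$, we see that its norm to $k(w)$ is
\[
w^4-\bigl(c_2+x(Q)+x(Q-P)\bigr)w^2+O(w)\qquad(w\to\infty).
\]
If $u$ has a multiple zero, then its divisor has the form $5[R_0]+[R_1]-2[O]-2[P]-2[Q]$. With $w_i=w(R_i)$, the norm is then
\[
\frac{(w^5-w_0^5)(w-w_1)}{(w-\rho)^2}=w^4+(2\rho-w_1)w^3+(3\rho^2-2\rho w_1)w^2+O(w).
\]
Comparison gives $w_1=2\rho$ and $\rho^2=c_2+x(Q)+x(Q-P)$. By \eqref{eq:addition}, this reads
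\[
(z(Q)-\lambda)^2=\lambda^2-2\xi+z(Q)^2,
\]
which is the assertion.
\end{proof}

One curve of type $(1,3)$ will need a connected double cover.

\begin{lemma}\label{lem:exceptional}
The curve $E:y^2=x^3+1$ marked at $D=\{O,(0,1),(0,-1)\}$ is hyperbolically ordinary.
\end{lemma}

\begin{proof}
Let $Y$ be the quotient of $E$ by the $2$-torsion point $(-1,0)$. By V\'elu's formulas, $Y$ has the equation $\tilde y^2=\tilde x^3-15\tilde x+22=\tilde x^3+2$, where $\tilde x=x+3/(x+1)$. The image of the subgroup $D$ is a subgroup $\Sigma=\{O,\pm R\}$ with $\tilde x(R)=3$. The dual isogeny $\pi:Y\to E$ maps $\Sigma$ bijectively onto $D$.

Let $S$ be the pull-back to $Y$ of the connection $S_O$ on $Y/\Sigma$. It is dormant with polar set $\Sigma$. The differential $S-\iota^*S$ is pulled back from $Y/\Sigma$, where it has four zeros. These are simple by Lemma \ref{lem:orders}. It remains to prove that $S$ is rigid.

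The group $\Sigma\rtimes\{\pm1\}\cong\mathfrak S_3$ acts on the space of solutions of $\psi''=S\psi$ in
\[
\rH^0(Y,\mathcal O(\Sigma))=\Bigl\langle1,\ \frac1{\tilde x-3},\ \frac{\tilde x'}{\tilde x-3}\Bigr\rangle.
\]
The $\Sigma$-invariant functions here are the constants, and no nonzero constant is a solution. So a nonzero solution space would contain the two-dimensional irreducible representation. It would then contain an odd function, hence $\psi=\tilde x'/(\tilde x-3)$.

Let $t$ be the translate to $R$ of the parameter $-\tilde x/\tilde y$ at $O$. In the invariant frame, we have $t'=1+O(t^4)$ and $S=2t^{-2}+O(1)$. Moreover,
\[
\psi=t^{-1}+c+O(t),\qquad c=\frac{\tilde x''(R)}{2\tilde x'(R)}=\frac{54}{2\tilde x'(R)}\neq0.
\]
Therefore $\psi''-S\psi=-2ct^{-2}+\cdots\neq0$. So $S$ is rigid and Theorem \ref{thm:midpoint} applies.
\end{proof}

\begin{proposition}\label{prop:genus1}
Every smooth curve of type $(1,r)$ with $1\le r\le3$ is hyperbolically ordinary.
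\end{proposition}

\begin{proof}
For $r=1$, use $S_O$ on a connected \'etale double cover. For $r=2$, use the pair $S_O,S_Q$ on the split cover. In both cases $u$ has four zeros on each component, so they are simple and Theorem \ref{thm:midpoint} applies.

Let $D=\{O,P,Q\}$. Write $\xi_1,\xi_2,\xi_3$ for the $x$-coordinates of $P$, $Q$, $Q-P$, and put $M=\xi_1+\xi_2+\xi_3$. After a translation, Lemma \ref{lem:two-poles} applies to each of the three partitions of $D$ into a pair and a point. For the $i$-th partition, $\xi=\xi_i$, and the value of $z$ at the remaining point has square $M$ by \eqref{eq:addition}. Suppose that none of these partitions gives an ordinary bundle. Then, for each of them, every simple root of the cubic satisfies the equation in Lemma \ref{lem:two-poles}(2).

Assume first that $M\ne0$. Then each cubic has at most one simple root, so its discriminant vanishes. This means that $\xi_i^3=\eta_i^2$, that is, $A\xi_i+B=0$. Since $(A,B)\neq(0,0)$, all $\xi_i$ are equal to some $\xi$, and $M=3\xi\neq0$. The cubic is $(\lambda+\kappa)^2(\lambda-2\kappa)$ with $\kappa^2=\xi$. Squaring the equation for the simple root $2\kappa$ gives $12\xi^2=\xi^2$, which is false.

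Hence $M=0$. If some $\xi_i$ were nonzero, the corresponding cubic would not be a cube. It would then have a simple root, and the equation would give $\xi_i=0$. So all $\xi_i$ vanish. Thus $Q=-P$ and $0=x(2P)=A^2/4B$, so $A=0$. The marked curve is therefore the one in Lemma \ref{lem:exceptional}.
\end{proof}

\subsection{Curves of genus two}

Placing two of the branch points at $0$ and $\infty$, we write a curve of genus $2$ as
\[
X:\ y^2=f(x)=x\sigma(x).
\]
Let $j$ be the hyperelliptic involution. Adjoining $\sqrt\sigma$ gives an \'etale double cover $Y\to X$. The quadratic differential
\[
u_\sigma=\sqrt\sigma\,\Bigl(\frac{dx}y\Bigr)^2=\frac{dx^2}{x\sqrt\sigma}
\]
is holomorphic. Its zeros are simple and lie above the roots of $\sigma$.

We will vary the branch point placed at $0$. If $f=x^5+f_4x^4+f_3x^3+f_2x^2+\cdots$ and its root $a$ is moved to $0$, then the new coefficients are
\begin{equation}\label{eq:translate}
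s_1=-f_4,\qquad s_2=f_3+4f_4a,\qquad s_3=-(f_2+3f_3a+f_4a^2).
\end{equation}
Recall also that a polynomial $1$-form is exact if and only if it has no term $x^{5i+4}dx$. Exactness is unaffected by separable field extensions and by multiplication by a nonzero fifth power.

\begin{proposition}\label{prop:genus2}
Every smooth curve of genus $2$ is hyperbolically ordinary.
\end{proposition}

\begin{proof}
Assume first that $s_2\ne0$ for some choice of the two branch points. Since $u_\sigma^2$ is $j$-invariant, the expansion of $u_\sigma$ at each zero is odd in the parameter $y$. So $T=u_\sigma''/u_\sigma$ is regular. The form $u_\sigma^{-2}dx=x^2\sigma\,dx$ has the term $s_2x^4dx$, so Lemma \ref{lem:from-u} applies.

Let $(\phi,v)$ solve \eqref{eq:linear}. Both $T$ and $\phi\in\rH^0(X,\Omega^2)$ are $j$-invariant, so $v/u=L\phi/u^2$ is a function of $x$. On $X$, its poles are at most simple and lie at Weierstrass points. Hence it is constant. Then $Lv=0$, so $\phi=0$ and $T$ is ordinary.

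Assume now that $s_2=0$ for every choice. By \eqref{eq:translate}, we have $s_1=0$ for every choice. Exchanging $0$ and $\infty$ gives $s_3=0$. Thus $\sigma=x^4+s_4$, and there is at most one such curve. The span of the binary sextics $X_0^6,X_0^5X_1,X_0X_1^5,X_1^6$ is stable under $\mathrm{GL}_2(k)$, so this curve is $y^2=x^6-1$.

On it, take the split cover and $u_0=x(dx/y)^2$. The zeros of $u_0$ are simple and lie above $x=0,\infty$. The expansions there are odd in $x$ and in $1/x$ respectively, so $u_0''/u_0$ is regular. The form $u_0^{-2}dx=(x^{10}-2x^4+x^{-2})dx$ is not exact. So Lemma \ref{lem:from-u} applies. For $\phi=(b_0+b_1x+b_2x^2)(dx/y)^2$, we have
\[
u_0^2\phi\,dx=y^{-10}(b_0+b_1x+b_2x^2)(x^{14}-2x^8+x^2)\,dx.
\]
The coefficients of $x^{14},x^9,x^4$ are $b_0,-2b_1,b_2$. So this form is exact only for $\phi=0$, and Lemma \ref{lem:tangent} shows that $T$ is ordinary.
\end{proof}

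\begin{proposition}\label{prop:weierstrass}
Every smooth curve of genus $2$ marked at a Weierstrass point is hyperbolically ordinary.
\end{proposition}

\begin{proof}
Place the marked point at $\infty$, and put
\[
G=2\sigma+x\sigma'=x^4-s_2x^2+2s_3x+2s_4,\qquad J=x^2+2s_1x+s_2.
\]
Then $G$ and $f$ have no common root, and $u_\sigma'/u_\sigma=-G/2f$ in the frame $dx$. We first show that it suffices to find a simple root $b$ of $G$ with $J(b)\neq0$.

Put $u_0=(x-b)u_\sigma$. It has double poles above $\infty$ and simple zeros above $b$ and the roots of $\sigma$. The connection $T=u_0''/u_0$ is regular above the roots of $\sigma$ by parity, as before. It is regular above $b$ because $u_0''(b)=2u_\sigma'(b)=0$. So Lemma \ref{lem:from-u} applies. Since $T$ is $j$-invariant, $\mathcal K(T)$ is spanned by even and odd elements.

Let $\phi\in\mathcal K(T)$ be even. Then $v/u$ is a function of $x$ which vanishes at $\infty$ and has at most a simple pole at $b$, and no other pole. So $v=\alpha u_\sigma$ for a constant $\alpha$. We have $Lu_\sigma=-2u_\sigma'/(x-b)$, which does not vanish at $b$ because $b$ is a simple root of $G$. On the other hand, $Lv=u\phi$ vanishes at $b$. Hence $\alpha=0$ and $\phi=0$.

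The odd part of $\rH^0(X,\Omega^2(\infty))$ is spanned by $\phi=dx^2/y$. For this $\phi$,
\[
u_0^2\phi\,dx=y^{-5}(x-b)^2\sigma\,dx.
\]
The coefficient of $x^4$ in $(x-b)^2\sigma$ is $J(b)\neq0$. So the form is not exact and $\phi\notin\mathcal K(T)$. Thus $T$ is ordinary.

It remains to find $b$. Suppose that every simple root of $G$ is a root of $J$. The roots of $G$ are nonzero and sum to zero, so one of the following holds for some $c\neq0$.
\begin{enumerate}
\item[(a)] $G=(x^2-c^2)^2$. Then $s_3=0$ and $s_2\ne0$.
\item[(b)] $G=(x-c)^2J$. Then $s_1=c\ne0$ and $s_2=-s_1^2$.
\item[(c)] $G=(x-c)^3(x+3c)$ and $J(-3c)=0$. Then $s_2=c^2$, $s_3=-c^3$ and $s_1=0$.
\end{enumerate}
Now let the root $a$ of $f$ placed at $0$ vary, and use \eqref{eq:translate}. If $f_4\neq0$, then (a) holds for at most two values of $a$, (b) for at most one, and (c) never. If $f_4=0$, then (b) never holds, and both (a) and (c) require $f_3\neq0$. In that case (a) holds for at most one value of $a$, and (c), which implies $s_3^2=f_3^3$, for at most two. Since $f$ has five roots, one of them gives the required $b$.
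\end{proof}

\section{Hyperbolic Ordinariness in Codimension Three}\label{sec:codim}

We now pass to arbitrary types by cutting with the boundary, as Faber and van der Geer \cite{FvdG04} do for the $p$-rank strata. We need Looijenga's theorem \cite{Loo95} that, in any characteristic, a complete subvariety of $\calM_g$ has dimension at most $g-2$ for $g\ge2$.

\begin{theorem}\label{thm:codim}
Every irreducible component of $\calZ_{g,r}$ has codimension at least $4$ in $\Mbar_{g,r}$. In particular, $\calZ_{g,r}$ is empty if $3g-3+r\le3$.
\end{theorem}

\begin{proof}
We argue by induction on $3g-3+r$. Suppose that $W$ is a component of codimension at most $3$.

Assume first that $W$ meets the boundary. Then it meets the image of a clutching morphism
\[
\Mbar_{g-1,r+2}\to\Mbar_{g,r}\qquad\text{or}\qquad\Mbar_{g_1,r_1+1}\times\Mbar_{g_2,r_2+1}\to\Mbar_{g,r}.
\]
\'Etale locally, this morphism is the inclusion of a Cartier divisor. So the preimage of $W$ is nonempty of codimension at most $3$. By Theorem \ref{thm:facts}(3), it lies in $\calZ_{g-1,r+2}$, respectively in the union of the pull-backs of $\calZ_{g_1,r_1+1}$ and $\calZ_{g_2,r_2+1}$. This contradicts the induction hypothesis.

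Hence $W$ is a complete substack of $\calM_{g,r}$. By Theorem \ref{thm:small} we have $3g-3+r\ge4$, so $\dim W\ge1$. The coarse spaces of $\calM_{0,r}$ and $\calM_{1,r}$ are affine, so $g\ge2$. The image of $W$ in $\calM_g$ is complete of dimension at least $3g-6$. By Looijenga's theorem, $g=2$ and the image is a single curve $X$.

The fiber of $\calM_{2,r}$ over $X$ is irreducible of codimension $3$, so it equals $W$. This fiber is complete only for $r\le1$, and therefore $r=1$. But then $W$ contains $X$ marked at a Weierstrass point, contradicting Proposition \ref{prop:weierstrass}.
\end{proof}

\begin{thebibliography}{FvdG04}

\bibitem[BW06]{BW06}
I.~I. Bouw and S.~Wewers, \emph{Indigenous bundles with deformation data}, Int. Math. Res. Not. (2006).

\bibitem[FvdG04]{FvdG04}
C.~Faber and G.~van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. \textbf{573} (2004), 117--137.

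\bibitem[Hos15]{Hos15}
Y.~Hoshi, \emph{Nilpotent admissible indigenous bundles via Cartier operators in characteristic three}, Kodai Math. J. \textbf{38} (2015).

\bibitem[Hos19a]{Hos19a}
Y.~Hoshi, \emph{On the supersingular divisors of nilpotent admissible indigenous bundles}, Kodai Math. J. \textbf{42} (2019).

\bibitem[Hos19b]{Hos19b}
Y.~Hoshi, \emph{Hyperbolic ordinariness of hyperelliptic curves of lower genus in characteristic three}, Kyushu J. Math. \textbf{73} (2019).

\bibitem[Loo95]{Loo95}
E.~Looijenga, \emph{On the tautological ring of $\mathcal M_g$}, Invent. Math. \textbf{121} (1995), 411--419.

\bibitem[Moc96]{Moc96}
S.~Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. Res. Inst. Math. Sci. \textbf{32} (1996), 957--1152.

\bibitem[Moc99]{Moc99}
S.~Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller theory}, AMS/IP Studies in Advanced Mathematics, vol.~11, American Mathematical Society, 1999.

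\end{thebibliography}

\end{document}
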